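\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\renewcommand{\phi}{\varphi}
\newcommand{\Ge}{\mathfrak{g}}
\newcommand{\Ze}{\mathfrak{z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Max}{\mathcal{M}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\title[Flag kernels by induction]
{A short proof of the $L^p$-boundedness\\ of flag kernels on homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A15 (primary), 42B20, 42B25, 43A80 (secondary).}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of G{\l}owacki and
Nagel-Ricci-Stein-Wainger that convolution with a flag kernel on a homogeneous
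group is bounded on $L^p$ for $1<p<\infty$. A local weighted $L^2$-estimate is
lifted by induction from the quotient of the group by its last layer. The only
results quoted are the Hardy-Littlewood maximal theorem on the line and the
one-parameter weighted Littlewood-Paley inequality on a Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

Flag kernels are multiparameter singular kernels attached to a gradation of the
underlying space. They were defined by Nagel-Ricci-Stein \cite{nagel}, who
obtained their $L^p$-boundedness on a homogeneous group under a commutativity
assumption on the gradation. For the natural gradation of an arbitrary
homogeneous group the theorem is due to G{\l}owacki \cite{glowacki} and
Nagel-Ricci-Stein-Wainger \cite{nrsw}. The purpose of this note is to prove it
again, in the full generality of \cite{glowacki}, by simpler means.

Both known proofs build a multiparameter Littlewood-Paley theory on a chain of
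noncommutative subgroups and establish almost orthogonality in all the
parameters. In \cite{glowacki} this rests on a stable semigroup of measures,
Christ's strong maximal theorem, a composition theorem for flag kernels of
nonzero order, and the $L^2$-theorem of \cite{colloquium}, itself a consequence of
the symbolic calculus of \cite{arkiv}. In \cite{nrsw} it rests on multiparameter
dyadic decompositions of flag kernels, estimates for convolutions of truncated
kernels with bump functions, and vector-valued maximal inequalities. For later
weighted estimates see Wu \cite{wu}, and for a dyadic approach in the Euclidean
case see Foster-Li-Martikainen \cite{foster}.

None of these tools is needed here. Nor do we use the description of flag kernels
by their Fourier transforms, and the case $p=2$ is proved along with the others.
We decompose the operator in the last variable only. This variable is central, so
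the decomposition is Euclidean and commutes with the operator. A piece living at
a single scale is smooth in the central variable. On a ball of that scale it is
an absolutely convergent superposition of flag convolutions on the quotient group,
multiplied on both sides by characters. The quotient has one layer fewer, and we
use induction. As the comparison holds only ball by ball, the statement carried
through the induction is a local weighted $L^2$-estimate. Such estimates can be
summed over both the balls and the scales.

Several ingredients are borrowed. Decomposing in the central frequency and
rescaling is how G{\l}owacki \cite{colloquium} reduces the $L^2$-theorem to his
calculus. Induction through central quotients underlies that calculus and its
prototype, due to Melin \cite{melin}. Lemma \ref{lift} is a weighted relative of
Cowling's observation \cite{cowling} that twisted and ordinary convolution with a
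compactly supported distribution are bounded on the same $L^p$ spaces. Extending a
local weight by reflection is a known device (cf.\ Rychkov \cite{rychkov}), and the
passage from weights to $L^p$ is the iteration of Rubio de Francia \cite{rubio}.
What we believe to be new is the induction on a weighted estimate, with classes of
kernels and weights that both descend to the quotient.

\section{Preliminaries}

Let $\Ge=\bigoplus_{k=1}^d\Ge_k$ be a nilpotent Lie algebra for which the maps
\[
\delta_tx=(t^{p_1}x_1,\dots,t^{p_d}x_d),\qquad t>0,\qquad 1=p_1<\dots<p_d,
\]
are automorphisms. With the Campbell-Hausdorff product, $\Ge$ is a group in which
$x^{-1}=-x$ and Lebesgue measure is left and right invariant. Fix a basis in each
$\Ge_k$, and write $\|\cdot\|$ for the maximum norm in these coordinates. Put
$Q_k=p_k\dim\Ge_k$ and
\[
|x_k|=\|x_k\|^{1/p_k},\qquad |x|_k=\max_{j\le k}|x_j|,\qquad |x|=|x|_d,\qquad
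B_R=\{x:|x|\le R\}.
\]
A multiindex is written $\alpha=(\alpha_1,\dots,\alpha_d)$, where $\alpha_k$ refers
to $\Ge_k$, and $|\alpha_k|$ is $p_k$ times the ordinary length of $\alpha_k$.

The last layer $\Ze=\Ge_d$ is central. We identify the homogeneous group
$\Ge'=\Ge/\Ze$ with $\bigoplus_{k<d}\Ge_k$ and write $x=(x',z)$. We allow $d=0$, in
which case the group is a point and distributions are numbers.

All pairings are bilinear. For a distribution $K$, let $\widetilde K(x)=K(-x)$ and
\[
T_Kf(x)=f\star\widetilde K(x)=\int f(xy)K(y)\,dy,\qquad
\langle K_t,f\rangle=\langle K,f\circ\delta_t\rangle.
\]
A function on $\Ze$ is also regarded as a measure on $\Ge$ carried by $\Ze$.
Convolution with it is Euclidean convolution in $z$ and commutes with every $T_K$.
We write $\|f\|_w^2=\int|f|^2w$ for a weight $w$, and $C_c^\infty(B_R)$ for the
smooth functions supported in $B_R$.

Fix an integer $M\ge1$. A function $\phi\in C_c^\infty(\Ge_k)$ is a \emph{bump} if,
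for some radius $r>0$, it is supported in $\{\|x_k\|\le r\}$ and its partial
derivatives of each order $0\le m\le M$ are bounded by $r^{-m}$. By the Leibniz rule,
the product of two bumps is $2^M$ times a bump with the smaller of the two radii.

For $J\subset\{1,\dots,d\}$ and bumps $\phi_j$, $j\in J$, let $K_J$ be the
distribution in the variables $x_k$, $k\notin J$, obtained by integrating $K$ against
$\bigotimes_{j\in J}\phi_j$. A tempered distribution $K$ is a \emph{flag kernel} if
every $K_J$, including $K_\emptyset=K$, is smooth where its first variable is
nonzero, and there
\begin{equation}\label{flag}
|D^\alpha K_J(x)|\le C_\alpha\prod_{k\notin J}|x|_k^{-Q_k-|\alpha_k|},
\end{equation}
uniformly in the bumps. The missing variables are set equal to $0$ in $|x|_k$. If no
variable is left, (\ref{flag}) means $|K_J|\le C_0$. Iterating the recursive
cancellation condition of \cite{glowacki} gives (\ref{flag}) for any
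$M\ge1+\max_kQ_k$, so every flag kernel of that paper is covered.

We shall quote the following classical inequality (see Kurtz \cite{kurtz} for the
weighted theory, and Lerner \cite[Theorem 1.1]{lerner} for this form of it).

\begin{proposition}\label{euclid}
Let $\psi\in C_c^\infty(\R^n)$ be radial, of mean zero, and supported in the
Euclidean unit ball. Let $v$ be a weight such that
$\int_Iv\cdot\int_Iv^{-1}\le A|I|^2$ for all cubes $I$. Then
\[
\int_0^\infty\big\|f*t^{-n}\psi(\cdot/t)\big\|_v^2\,\frac{dt}{t}
\le C(\psi,A)\|f\|_v^2,\qquad f\in C_c^\infty(\R^n).
\]
\end{proposition}

Below, kernels and weights range over families. Constants may depend on the group,
the families, the radius $R$, the multiindices, and fixed auxiliary functions. They
never depend on the individual members of the families.

\section{Admissible kernels}

A \emph{product bump} is a nonzero function $\Phi=\phi_1\otimes\dots\otimes\phi_d$,
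where the $\phi_k$ are bumps of arbitrary radii. Let
\[
\rho_k(\Phi)=\min\{|x|_k:x\in\supp\Phi\}.
\]
A family of distributions $K$ is \emph{admissible} if, for every $\alpha$,
\begin{equation}\label{test}
|\langle D^\alpha K,\Phi\rangle|\prod_{k=1}^d\rho_k(\Phi)^{|\alpha_k|}\le C_\alpha
\end{equation}
for all its members and all product bumps. Here $0^0=1$. The left-hand side is the
same for the pairs $(K_t,\Phi)$ and $(K,\Phi\circ\delta_t)$. Hence the dilates of the
members of an admissible family form an admissible family.

\begin{lemma}\label{testing}
Every flag kernel satisfies \eqref{test}.
\end{lemma}

\begin{proof}
Let $a_k$ be the minimum of $|x_k|$ on $\supp\phi_k$, so that
$\rho_k=\max_{j\le k}a_j$. We may assume that $\rho_k>0$ whenever $\alpha_k\ne0$. Put
\[
J=\{k:\alpha_k=0\text{ and }a_k=0\}.
\]
Then $\rho_k>0$ for $k\notin J$. The indices in $J$ contribute nothing to $\rho_k$, so
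$|x|_k\ge\max(\rho_k,|x_k|)$ on the support of $\bigotimes_{j\notin J}\phi_j$. In
particular, the first variable of $K_J$ does not vanish there. By (\ref{flag}),
\[
|\langle D^\alpha K,\Phi\rangle|\le C_\alpha\prod_{k\notin J}
\int_{\Ge_k}\frac{|\phi_k(x_k)|\,dx_k}{\max(\rho_k,|x_k|)^{Q_k+|\alpha_k|}}.
\]
If $\alpha_k\neq0$, the integral is at most $C\rho_k^{-|\alpha_k|}$, because
$|\phi_k|\le1$. If $\alpha_k=0$, then $a_k>0$, so $\phi_k(0)=0$ and
$|\phi_k(x_k)|\le C\|x_k\|/r$, where $r$ is the radius of $\phi_k$. Since
$|x_k|^{Q_k}=\|x_k\|^{\dim\Ge_k}$, the integral is at most $C$.
\end{proof}

For a compactly supported distribution $H$ on $\Ge$ and $\la\in\Ze$, define a
distribution $H^\la$ on $\Ge'$ by
\[
\langle H^\la,f\rangle=\langle H,f(x')e^{-i\la\cdot z}\rangle.
\]
A family of distributions $H$ is \emph{regular} if they are supported in a common
compact set and, for each $N$, the distributions $(1+\|\la\|)^NH^\la$, with $H$ and
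$\la$ varying, form an admissible family on $\Ge'$.

\begin{lemma}\label{slices}
Let $K$ range over an admissible family, and fix
$\eta=\eta_1\otimes\dots\otimes\eta_d\in C_c^\infty(\Ge)$.

\emph{a)} The family $(1+\|\la\|)^{-M}(\eta K)^\la$ is admissible on $\Ge'$.

\emph{b)} If $0\notin\supp\eta$, the family $\eta K$ is regular.
\end{lemma}

\begin{proof}
Let $\Phi$ be a product bump and $\alpha$ a multiindex on $\Ge'$. Let $\beta$ be a
multiindex on $\Ze$, equal to $0$ in case a) and arbitrary in case b). The Leibniz
rule for $D^{(\alpha,\beta)}(\eta K)$ gives
\[
(i\la)^\beta\langle D^\alpha(\eta K)^\la,\Phi\rangle
=\sum_{\gamma\le(\alpha,\beta)}c_\gamma\langle D^\gamma K,\Psi_\gamma\rangle,
\qquad
\Psi_\gamma=(\Phi\otimes e^{-i\la\cdot z})\,D^{(\alpha,\beta)-\gamma}\eta.
\]
Each nonzero $\Psi_\gamma$ is $C(1+\|\la\|)^M$ times a product bump. Its support lies
in $\supp\eta$ and projects into $\supp\Phi$. Thus
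$\rho_k(\Phi)\le\rho_k(\Psi_\gamma)\le C$ for $k<d$. Moreover, $\gamma_d=0$ in case a),
while $\rho_d(\Psi_\gamma)\ge c>0$ in case b). In both cases
\[
\prod_{k<d}\rho_k(\Phi)^{|\alpha_k|}\le C\prod_{k\le d}\rho_k(\Psi_\gamma)^{|\gamma_k|},
\]
and (\ref{test}) yields
\[
|\la^\beta|\,|\langle D^\alpha(\eta K)^\la,\Phi\rangle|
\prod_{k<d}\rho_k(\Phi)^{|\alpha_k|}\le C_{\alpha,\beta}(1+\|\la\|)^M.
\]
As $M$ does not depend on $\beta$, both assertions follow.
\end{proof}

\section{Weights and Littlewood-Paley theory}

For each of the fixed basis vectors $e$ of the layers $\Ge_k$, let
\[
m_{e,r}w(x)=\frac1{2r}\int_{-r}^rw\big(x(se)\big)\,ds,\qquad r>0,
\]
where $x(se)$ is the group product of $x$ and the scalar multiple $se$. A family of
positive continuous weights $w$ is \emph{admissible} if, for every $R$ and $e$,
\begin{equation}\label{weight}
m_{e,r}w(x)\le C_Rw(x),\qquad x\in B_R,\quad 0<r\le R.
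\end{equation}
If $a$ ranges over a compact set and $0<t\le1$, the weights $x\mapsto w(a\delta_tx)$
again form an admissible family, since $\delta_t(se)=t^{p_k}se$ for $e\in\Ge_k$.

Applying (\ref{weight}) to the basis vectors of $\Ze$ one after another, we get
\begin{equation}\label{fibre}
\frac1{|I|}\int_Iw(x',z)\,dz\le C_R'\min_{z\in I}w(x',z)
\end{equation}
for $|x'|\le R$ and all cubes $I\subset\{z\in\Ze:|z|\le R\}$ with sides parallel to
the axes.

\begin{lemma}\label{descent}
Let $w$ range over an admissible family, and fix $R$. Put
\[
\bar w(x')=\int_{|z|\le R}w(x',z)\,dz,\qquad f^\flat(x')=\int_{\Ze}f(x',z)\,dz.
\]
Then the family $\bar w$ is admissible on $\Ge'$, and
\[
\|f^\flat\|_{\bar w}\le C\|f\|_w,\qquad \|f^\flat\|_{1/\bar w}\le\|f\|_{1/w},
\qquad f\in C_c^\infty(B_R).
\]
\end{lemma}

\begin{proof}
Let $e$ be a basis vector of $\Ge'$, let $x'$ and $r$ stay bounded, and let $|s|\le r$.
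Then $(x',z)(se)=(x'(se),z+\sigma)$, where $\sigma$ is bounded and independent of $z$.
Hence, for a sufficiently large $R'$,
\[
m_{e,r}\bar w(x')\le\int_{|z|\le R'}m_{e,r}w(x',z)\,dz
\le C\int_{|z|\le R'}w(x',z)\,dz\le C'\bar w(x'),
\]
by (\ref{weight}) and (\ref{fibre}). Also, $\bar w(x')\le Cw(x',z)$ on $B_R$ by
(\ref{fibre}), which together with $|f^\flat|^2\le C\int|f|^2\,dz$ gives the first
norm inequality. The second follows from $|f^\flat|^2\le\bar w\int|f|^2w^{-1}\,dz$.
\end{proof}

Fix a function $\psi$ on $\Ze$ as in Proposition \ref{euclid}, normalized so that
\[
\int_0^\infty\widehat\psi(t^{p_d}\la)^3\,\frac{dt}{t}=1,\qquad\la\ne0.
\]
A multiple of $-\Delta(\kappa*\kappa)$ will do, if $\kappa\neq0$ is smooth, real,
radial, and has small support. Note that $\widehat{\psi_t}(\la)=\widehat\psi(t^{p_d}\la)$.
Define a distribution $\omega$ on $\Ze$ by the Calder\'on formula
\begin{equation}\label{calderon}
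f=f\star\omega+\int_0^1f\star\psi_t\star\psi_t\star\psi_t\,\frac{dt}{t}.
\end{equation}
For $f\in C_c^\infty$ the integral converges uniformly, since $f\star\psi_t=O(t^{p_d})$.
The support of $\omega$ is compact, and
$\widehat\omega(\la)=\int_1^\infty\widehat\psi(t^{p_d}\la)^3\,dt/t$, $\la\ne0$, decreases
rapidly. Thus $\omega\in C_c^\infty(\Ze)$.

\begin{lemma}\label{paley}
Let $w$ range over an admissible family. For every $R$,
\[
\int_0^1\|f\star\psi_t\|_w^2\,\frac{dt}{t}\le C\|f\|_w^2,\qquad f\in C_c^\infty(B_R),
\]
and the same holds with $1/w$ in place of $w$.
\end{lemma}

\begin{proof}
Let $n=\dim\Ze$ and fix $|x'|\le R$. As functions of $z$, both $f$ and $f\star\psi_t$,
$t\le1$, are supported in a fixed cube $I_0$. Let $\tau:\Ze\to I_0$ be the folding map
given by repeated reflection in the faces of $I_0$, and let $v(z)=w(x',\tau z)$.

A cube $I$ no larger than $I_0$ is mapped by $\tau$, piecewise isometrically and at
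most $2^n$ to one, into a subcube of $I_0$ of the same size as $I$. On a larger cube the
mean of $v$ is at most $3^n$ times its mean on $I_0$. In either case (\ref{fibre}) gives
$|I|^{-1}\int_Iv\le C\min_Iv$. So Proposition \ref{euclid} applies to $v$ and to $1/v$,
uniformly in $x'$. It remains to substitute $t^{p_d}$ for $t$ and integrate in $x'$.
\end{proof}

\section{Lifting from the quotient}

We say that $\Ge$ has \emph{property} (W) if, whenever $K$ and $w$ range over
admissible families and $R>0$,
\begin{equation}\label{W}
|\langle T_Kf,h\rangle|\le C\|f\|_w\|h\|_{1/w},\qquad f,h\in C_c^\infty(B_R).
\end{equation}

\begin{lemma}\label{lift}
Suppose that $\Ge'$ has property \emph{(W)}. Let $H$ range over a regular family and $w$
over an admissible family on $\Ge$. Then, for every $R$,
\[
\|T_{H_t}f\|_w\le C\|f\|_w,\qquad f\in C_c^\infty(B_R),\quad 0<t\le1.
\]
\end{lemma}

\begin{proof}
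First let $t=1$. Since $T_Hf$ is supported in a fixed ball and $R$ is arbitrary, it is
enough to prove (\ref{W}) with $H$ in place of $K$. Fourier inversion in the central
variable gives
\[
\langle T_Hf,h\rangle=c\int_{\Ze}\left(\iint H^\la\big((x')^{-1}y'\big)\,
e^{i\la\cdot(x^{-1}y)_d}\,h(x)f(y)\,dx\,dy\right)d\la,
\]
where the inner integral is a distributional pairing on $\Ge\times\Ge$. Multiply the
exponential by a fixed function in $C_c^\infty(\Ge\times\Ge)$ equal to $1$ on
$B_R\times B_R$, and take the Euclidean Fourier transform. As $(x^{-1}y)_d$ is a
polynomial, derivatives of order $L$ of this product are $O((1+\|\la\|)^L)$. Taking
$L=2\dim\Ge+1$ and writing $E_\xi(x)=e^{i\xi\cdot x}$, we obtain Schwartz functions
$b_\la$ such that, on $B_R\times B_R$,
\[
e^{i\la\cdot(x^{-1}y)_d}=\iint b_\la(\xi,\zeta)E_\xi(x)E_\zeta(y)\,d\xi\,d\zeta,
\qquad \|b_\la\|_1\le C(1+\|\la\|)^L.
\]
The central variables of $x$ and $y$ can now be integrated out:
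\[
\langle T_Hf,h\rangle=c\int_{\Ze}\iint b_\la(\xi,\zeta)\,
\big\langle T_{H^\la}(E_\zeta f)^\flat,(E_\xi h)^\flat\big\rangle\,d\xi\,d\zeta\,d\la.
\]
Here $T_{H^\la}$ acts on $\Ge'$. By regularity, property (W) of $\Ge'$, and Lemma
\ref{descent}, the last pairing is at most $C_N(1+\|\la\|)^{-N}\|f\|_w\|h\|_{1/w}$ in
absolute value. Any $N>L+\dim\Ze$ settles the case $t=1$.

Now let $0<t\le1$. Choose $\chi\in C_c^\infty(\Ge)$ equal to $1$ near $B_1\cdot\supp H$
for all $H$, and put $f^a(x)=f(a\delta_tx)$ for $a\in\Ge$. Then
\[
(T_{H_t}f)(a\delta_tx)=T_H(\chi f^a)(x),\qquad x\in B_1.
\]
The function $\chi f^a$ vanishes unless $a$ lies in a fixed compact set, and for such
$a$ the weights $w(a\delta_tx)$ form an admissible family. Therefore the first case
gives, for every $a$,
\[
\int_{B_1}\big(|T_{H_t}f|^2w\big)(a\delta_tx)\,dx
\le C\int_{\Ge}|\chi(x)|^2\big(|f|^2w\big)(a\delta_tx)\,dx.
\]
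Integrating in $a$ and using right invariance, we get
$|B_1|\,\|T_{H_t}f\|_w^2\le C\|\chi\|_2^2\,\|f\|_w^2$.
\end{proof}

\section{Flag kernels}

\begin{proposition}\label{induction}
Every homogeneous group $\Ge$ has property \emph{(W)}.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=0$ the claim is just $|K|\le C_0$. Let $d\ge1$, and
assume that $\Ge'$ has property (W).

Choose $\theta=\theta_1\otimes\dots\otimes\theta_d\in C_c^\infty(\Ge)$ with each
$\theta_k$ equal to $1$ on so large a cube that $\theta=1$ near $B_R\cdot B_R$. Then $K$
may be replaced by $\theta K$ in (\ref{W}). The function
\[
\eta=-\frac{d}{ds}\Big|_{s=1}\theta\circ\delta_s
=-\sum_{k=1}^dp_k\,x_k\cdot\nabla_{x_k}\theta
\]
is a sum of $d$ tensor products, each vanishing near $0$, and
\[
\theta=\theta\circ\delta_{1/t}+\int_t^1\eta\circ\delta_{1/s}\,\frac{ds}{s},
\qquad 0<t\le1.
\]
Multiplying by $K$ and convolving with $\psi_t$, we find that
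\begin{equation}\label{split}
\psi_t\star(\theta K)=\big(\psi\star(\theta K_{1/t})\big)_t
+\int_t^1\big(\psi_{t/s}\star(\eta K_{1/s})\big)_s\,\frac{ds}{s}.
\end{equation}

We claim that the three families
\[
\omega\star(\theta K),\qquad \psi\star(\theta K_{1/t}),\qquad
(s/t)^{p_d}\,\psi_{t/s}\star(\eta K_{1/s}),\qquad 0<t\le s\le1,
\]
are regular. Their supports are uniformly bounded, the dilates of $K$ are admissible,
and convolving a distribution $H$ with a function $g$ on $\Ze$ multiplies $H^\la$ by
$\widehat g(\la)$. For the first two families the claim thus follows from Lemma
\ref{slices}\,a) and the rapid decay of $\widehat\omega$ and $\widehat\psi$. For the third
it follows from Lemma \ref{slices}\,b) and the bound
$|\widehat\psi((t/s)^{p_d}\la)|\le C(t/s)^{p_d}\|\la\|$.

By Lemma \ref{lift} and (\ref{split}), for smooth $f$ supported in any fixed ball we
have $\|T_{\omega\star(\theta K)}f\|_w\le C\|f\|_w$ and
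\[
\|T_{\psi_t\star(\theta K)}f\|_w
\le C\Big(1+\int_t^1(t/s)^{p_d}\,\frac{ds}{s}\Big)\|f\|_w\le C'\|f\|_w,
\qquad 0<t\le1.
\]
Finally, since $\omega$ and $\psi_t$ are even and central, (\ref{calderon}) gives
\[
\langle T_{\theta K}f,h\rangle=\langle T_{\omega\star(\theta K)}f,h\rangle
+\int_0^1\big\langle T_{\psi_t\star(\theta K)}(f\star\psi_t),\,h\star\psi_t\big\rangle
\,\frac{dt}{t}.
\]
Hence
\[
|\langle T_{\theta K}f,h\rangle|\le C\|f\|_w\|h\|_{1/w}
+C\int_0^1\|f\star\psi_t\|_w\,\|h\star\psi_t\|_{1/w}\,\frac{dt}{t},
\]
and (\ref{W}) follows from the Schwarz inequality and Lemma \ref{paley}.
\end{proof}

It remains to choose the weight.

\begin{theorem}\label{main}
For every flag kernel $K$ on $\Ge$ and every $1<p<\infty$, the operator
$f\mapsto f\star\widetilde K$, defined on $\Schw(\Ge)$, has a unique bounded extension
to $L^p(\Ge)$.
\end{theorem}

\begin{proof}
Let $\Max u=\max_e\sup_{r>0}m_{e,r}|u|$. For a given $A$, the positive continuous
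weights with $\Max w\le Aw$ form an admissible family, which is invariant under
$w\mapsto w\circ\delta_t$ for all $t>0$. The dilates of $K$ are admissible by Lemma
\ref{testing}. Dilating the supports of $f$ and $h$ into $B_1$ and applying Proposition
\ref{induction}, we obtain for these weights
\begin{equation}\label{global}
|\langle T_Kf,h\rangle|\le C_A\|f\|_w\|h\|_{1/w},\qquad f,h\in C_c^\infty(\Ge).
\end{equation}
The choice $w=1$ gives the estimate for $p=2$.

Let $p>2$, $q=p/(p-1)$, and $\nu=p/(p-2)$, so that $(2-q)\nu=q$. For each $e$, the map
$(x,s)\mapsto x(se)$, where $s\in\R$ and the $e$-coordinate of $x$ is zero, is a
triangular change of variables on $\Ge$ with Jacobian $1$. By the Hardy-Littlewood
theorem in the variable $s$, there is therefore a constant $A\ge1$ such that
$\|\Max u\|_\nu\le A\|u\|_\nu$.

Given $h\in C_c^\infty(\Ge)$ with $\|h\|_q=1$, take a positive Gaussian $u_0$ with
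$\|u_0\|_\nu=1$, and set
\[
u=|h|^{2-q}+u_0,\qquad w=\sum_{j=0}^\infty(2A)^{-j}\Max^ju.
\]
The operator $\Max$ commutes with left translations and does not increase distances
in the supremum norm. Hence each $\Max^ju$ inherits uniform continuity under left
translations from $u$, and the series converges uniformly. Thus $w$ is positive and
continuous, and
\[
w\ge|h|^{2-q},\qquad\|w\|_\nu\le4,\qquad\Max w\le2Aw.
\]
Consequently $\|h\|_{1/w}\le1$ and, by H\"older's inequality, $\|f\|_w\le2\|f\|_p$. Now
(\ref{global}) shows that $\|T_Kf\|_p\le C\|f\|_p$ for $f\in C_c^\infty(\Ge)$.

The transpose of $T_K$ is $T_{\widetilde K}$, and $\widetilde K$ is also a flag kernel, so
the same estimate holds for $1<p<2$. Since $C_c^\infty(\Ge)$ is dense in $L^p(\Ge)$, there
is a unique bounded extension. It agrees with $T_K$ on $\Schw(\Ge)$, because
$C_c^\infty(\Ge)$ is dense in $\Schw(\Ge)$, and $f_j\to f$ in $\Schw(\Ge)$ implies both
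$f_j\to f$ in $L^p(\Ge)$ and $T_Kf_j\to T_Kf$ pointwise.
\end{proof}

\end{document}
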